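\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dint}{\mathrm d}
\newcommand{\eee}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eqd}{\stackrel{\mathrm d}{=}}

\begin{document}

\title{A short proof of the coverage formulas for planar Brownian convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko recently found the probability that a given point lies in the convex hull of a planar Brownian motion or a planar Brownian bridge. We give one short, elementary proof of both formulas. We cut the exterior of a convex polygon into sectors and integrate a Gaussian density over each sector. This expresses the Laplace transform of the squared radial function of the hull through the maximum of one coordinate and its location, and both formulas can be read off. For Brownian motion we add an independent argument based on the winding angle.
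\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Consider a standard planar Brownian motion $(W_t)_{t\geq0}$ with $W_0=0$ and a standard planar Brownian bridge $(W^{\mathrm{br}}_t)_{0\leq t\leq1}$ from $0$ to $0$. Their convex hulls
\[
  \mathcal K:=\conv(W_t:0\leq t\leq1),
  \qquad
  \mathcal K^{\mathrm{br}}:=\conv(W^{\mathrm{br}}_t:0\leq t\leq1)
\]
are random compact sets that contain the origin and have rotation invariant laws. Their mean perimeters and areas have long been known; see the survey~\cite{MCR}. The \emph{coverage functions} $z\mapsto\P(z\in\mathcal K)$ and $z\mapsto\P(z\in\mathcal K^{\mathrm{br}})$ were determined only recently, by Kabluchko~\cite{K1}. The aim of this note is to prove his formulas more simply.

\subsection{Main results}
The two theorems below are Theorems~1.1 and~1.2 of~\cite{K1}. We write $\overline\Phi(x)=\P(\xi>x)$ for $\xi\sim N(0,1)$, and $K_\nu(x)=\int_0^\infty\eee^{-x\cosh y}\cosh(\nu y)\,\dint y$ for the modified Bessel function of the second kind.

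\begin{theorem}[Coverage formula for Brownian motion]\label{theo:motion}
For all $z\in\R^2$,
\[
  \P(z\in\mathcal K)
  =2\int_0^1\overline\Phi\left(\frac{\|z\|}{\sqrt t}\right)\frac{\dint t}{\pi\sqrt{t(1-t)}}
  =\frac4\pi\int_0^{\pi/2}\overline\Phi\left(\frac{\|z\|}{\cos\theta}\right)\dint\theta .
\]
\end{theorem}

\begin{theorem}[Coverage formula for the Brownian bridge]\label{theo:bridge}
For all $z\in\R^2$,
\[
  \P(z\in\mathcal K^{\mathrm{br}})
  =\int_0^1\exp\left\{-\frac{\|z\|^2}{2t(1-t)}\right\}\dint t .
\]
If $z\neq0$, this equals $\|z\|^2\eee^{-\|z\|^2}\bigl(K_1(\|z\|^2)-K_0(\|z\|^2)\bigr)$.
\end{theorem}

Section~\ref{sec:proof} derives both theorems from a single identity, Proposition~\ref{prop:laplace}. The only substantial fact we quote there is the classical law of the one-dimensional maximum and its location, which~\cite{K1} also uses. Section~\ref{sec:winding} is a supplement with a second proof of Theorem~\ref{theo:motion}.

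\subsection{Relation to earlier work}
We know of two earlier proofs. The original one~\cite{K1} counts the supporting lines through $z$ by the area formula, differentiates the support function by Danskin's theorem, and compares each hull with a random Gaussian ellipse, whose radial function is then computed. The second, also due to Kabluchko, works in every dimension. In~\cite{K2} he finds the probability of covering an independent Gaussian point, by computing the conic intrinsic volumes of cones associated with Gaussian walks and bridges and taking a scaling limit. In~\cite{K3} he inverts the resulting Gaussian averages. Our argument is confined to the plane, but it needs no derivative of the support function, no comparison body, no conic integral geometry and no inversion formula.

Several of its ideas are borrowed. Averaging over a Gaussian point to obtain a Laplace transform is due to Kabluchko and Zaporozhets~\cite{KZ}. Their planar formula for i.i.d.\ Gaussian points is the constant-variance analogue of~\eqref{eq:discrete} below. The same averaging is combined with time discretization in~\cite{K2}. Tangent lines through $z$ are also the starting point of~\cite{K1}, and our Lemma~\ref{lem:sectors} is the polygonal form of Mamikon's sweeping-tangent theorem~\cite{AM,FT}. What we add is that, after the sectors are moved to a common apex, the Gaussian average factorizes over the two coordinates. It can then be evaluated without knowing the law of the maximum.

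\section{Proof of the coverage formulas}\label{sec:proof}

\subsection{Introduction}
We treat the two processes together. Let $Z_t=(X_t,Y_t)$, $0\leq t\leq1$, be either $W$ or $W^{\mathrm{br}}$, and let $\mathcal Q$ be its convex hull. The processes $X$ and $Y$ are independent, and $X_t\sim N(0,v(t))$, where $v(t)=t$ or $v(t)=t(1-t)$, respectively. Put
\[
  \rho:=\max\{r\geq0:(r,0)\in\mathcal Q\},
  \qquad
  M:=\max_{0\leq t\leq1}Y_t,
\]
and let $\tau$ be the a.s.\ unique time with $Y_\tau=M$. Since $\mathcal Q$ is convex, contains $0$ and has a rotation invariant law,
\begin{equation}\label{eq:radial}
  \P(z\in\mathcal Q)=\P(\rho\geq\|z\|),\qquad z\in\R^2 .
\end{equation}
We find the law of $\rho$ in three steps.
\begin{itemize}
\item We cut the exterior of a convex polygon into sectors.
\item We integrate a Gaussian density over the sectors, which expresses the Laplace transform of $\rho^2$ through $(\tau,M)$.
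\item We insert the law of $(\tau,M)$, recalled in Appendix~\ref{sec:aux}.
\end{itemize}

\subsection{The exterior of a polygon}

\begin{lemma}[Decomposition into sectors]\label{lem:sectors}
Let $w_1,\ldots,w_m\in\R^2$ be distinct, where $m\geq2$, and let $Q$ be their convex hull. Up to a set of zero area, $\R^2\setminus Q$ is the disjoint union of the sets
\[
  S_j:=w_j+\{u\in\R^2:\det(u,w_i-w_j)<0\text{ for all }i\neq j\},
  \qquad 1\leq j\leq m .
\]
\end{lemma}

\begin{proof}
It suffices to consider points $z$ that lie on no line through two of the $w_i$. Since $\det(z-w_j,w_i-w_j)=-\det(w_j-z,w_i-z)$, we have $z\in S_j$ if and only if
\[
  \det(w_j-z,w_i-z)>0\qquad\text{for all }i\neq j .
\]
By antisymmetry, this holds for at most one $j$. If it holds for $j$, then all other $w_i$ lie strictly on one side of the line through $z$ and $w_j$. This line meets $Q$ only at $w_j$, so $z\notin Q$. Conversely, if $z\notin Q$, then the vectors $w_i-z$ lie in an open half-plane bounded by a line through $0$, and their directions are distinct. The condition holds for the first of them in counterclockwise order.
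\end{proof}

\subsection{A formula for the Laplace transform}

\begin{proposition}[Radial function and one-dimensional maximum]\label{prop:laplace}
For all $s>0$,
\begin{equation}\label{eq:laplace}
  \E\,\eee^{-s\rho^2/2}
  =\E\left[\sqrt{1+s\,v(\tau)}\;\eee^{-sM^2/2}\right].
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma(z):=\frac{s}{2\pi}\eee^{-s\|z\|^2/2}$. By~\eqref{eq:radial} and polar coordinates,
\begin{equation}\label{eq:polar}
  \E\int_{\R^2\setminus\mathcal Q}\gamma(z)\,\dint z
  =\int_0^\infty\P(\rho<r)\,sr\,\eee^{-sr^2/2}\,\dint r
  =\E\,\eee^{-s\rho^2/2}.
\end{equation}

For $n\geq1$, let $T_n:=\{j2^{-n}:0\leq j<2^n\}$ and $\mathcal Q_n:=\conv(Z_t:t\in T_n)$. The values $Y_t$, $t\in T_n$, are a.s.\ distinct. Let $\tau_n\in T_n$ be the time of the largest one. Lemma~\ref{lem:sectors} and Tonelli's theorem give
\[
  \E\int_{\R^2\setminus\mathcal Q_n}\gamma(z)\,\dint z
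  =\sum_{t\in T_n}\int_{\R^2}
  \E\left[\gamma(Z_t+u)\,
  \ind_{\{\det(u,\,Z_{t'}-Z_t)<0\text{ for all }t'\in T_n\setminus\{t\}\}}\right]\dint u .
\]
Fix $t$ and $u\neq0$. Rotations preserve $\gamma$, the determinant and the law of $Z$, so the expectation is unchanged when $u$ is replaced by $(\|u\|,0)$. The determinant then becomes $\|u\|(Y_{t'}-Y_t)$, and the event becomes $\{\tau_n=t\}$. As $X$ and $Y$ are independent, the expectation equals
\[
  \frac{s}{2\pi}\,\E\,\eee^{-s(X_t+\|u\|)^2/2}
  \cdot\E\left[\eee^{-sY_t^2/2}\,\ind_{\{\tau_n=t\}}\right].
\]
Only the first factor depends on $u$. Since $X_t\sim N(0,v(t))$, its integral is
\[
  \int_{\R^2}\frac{s}{2\pi\sqrt{1+s\,v(t)}}
  \exp\left\{-\frac{s\|u\|^2}{2(1+s\,v(t))}\right\}\dint u
  =\sqrt{1+s\,v(t)} .
\]
Summing over $t\in T_n$, we get
\begin{equation}\label{eq:discrete}
  \E\int_{\R^2\setminus\mathcal Q_n}\gamma(z)\,\dint z
  =\E\left[\sqrt{1+s\,v(\tau_n)}\;\eee^{-sY_{\tau_n}^2/2}\right].
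\end{equation}

Now let $n\to\infty$. The polygons $\mathcal Q_n$ increase to a convex set whose closure is $\mathcal Q$, and the boundary of a convex set has zero area. Hence the left-hand side of~\eqref{eq:discrete} tends to~\eqref{eq:polar}. By continuity of $Y$ we have $Y_{\tau_n}\to M$, and by uniqueness of the maximizer $\tau_n\to\tau$, almost surely. Bounded convergence yields~\eqref{eq:laplace}.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:motion} and~\ref{theo:bridge}}
Let $R_k$ be the norm of a standard Gaussian vector in $\R^k$, independent of $\tau$, so that $\E\,\eee^{-aR_k^2/2}=(1+a)^{-k/2}$ for $a\geq0$. By Lemma~\ref{lem:max},
\[
  (\tau,M)\eqd\bigl(\tau,\sqrt{v(\tau)}\,R_k\bigr),
\]
with $k=2$ for Brownian motion and $k=3$ for the bridge. Conditioning on $\tau$ in~\eqref{eq:laplace} gives
\[
  \E\,\eee^{-s\rho^2/2}
  =\E\,(1+s\,v(\tau))^{-(k-1)/2}
  =\E\,\eee^{-s\,v(\tau)R_{k-1}^2/2},\qquad s>0 .
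\]
The square root in~\eqref{eq:laplace} has removed exactly one degree of freedom. Since Laplace transforms determine laws on $[0,\infty)$, we have $\rho\eqd\sqrt{v(\tau)}\,R_{k-1}$. By~\eqref{eq:radial},
\begin{equation}\label{eq:final}
  \P(z\in\mathcal Q)=\P\bigl(\sqrt{v(\tau)}\,R_{k-1}\geq\|z\|\bigr),\qquad z\in\R^2 .
\end{equation}

For Brownian motion, $\tau$ has the arcsine law and $\P(R_1\geq x)=2\overline\Phi(x)$ for $x\geq0$. Thus~\eqref{eq:final} is the first formula of Theorem~\ref{theo:motion}, and $t=\cos^2\theta$ turns it into the second.

For the bridge, $\tau$ is uniform and $\P(R_2\geq x)=\eee^{-x^2/2}$ for $x\geq0$. Thus~\eqref{eq:final} is the integral formula of Theorem~\ref{theo:bridge}. For the Bessel form, let $x=\|z\|^2>0$ and substitute $2t-1=\tanh(y/2)$, so that $1/(2t(1-t))=1+\cosh y$. Using symmetry, integration by parts and $\sinh y\,\tanh(y/2)=\cosh y-1$, the integral becomes
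\[
  \int_0^\infty\eee^{-x(1+\cosh y)}\,\dint\tanh\frac y2
  =x\int_0^\infty\eee^{-x(1+\cosh y)}(\cosh y-1)\,\dint y
  =x\eee^{-x}\bigl(K_1(x)-K_0(x)\bigr).
\]
Both theorems are proved. \qed

\section{A second proof for Brownian motion}\label{sec:winding}

Write $W=(X,Y)$. It is noted in~\cite{K1} that Theorem~\ref{theo:motion} can be restated in terms of the maximum of $X$ up to an independent arcsine time. The following argument reaches this form directly, the arcsine time being the last zero of $Y$. It is independent of Section~\ref{sec:proof} and uses stochastic calculus in place of Lemma~\ref{lem:max}. According to~\cite{K1}, the formula was first found from winding angles and wedge probabilities, by a long computation with special functions that is not given there. Here one identity in law suffices. The law of $\sigma$ below is due to Imhof~\cite{Imhof}; we include a proof.

\begin{lemma}[Two stopping times with the same law]\label{lem:range}
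Let $\beta$ be a standard one-dimensional Brownian motion. Let $\sigma$ be the first time $t$ at which $\max_{[0,t]}\beta-\min_{[0,t]}\beta=\pi$. Let $\sigma'$ be the first time at which $\beta$ visits $\pi\mathbb Z$ after having reached $\pm\pi/2$. Then $\sigma\eqd\sigma'$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. By the strong Markov property, $\sigma'$ is a sum of two independent exit times from an interval of length $\pi$, each started at the midpoint. So $\E\,\eee^{-\lambda^2\sigma'/2}=\cosh^{-2}(\pi\lambda/2)$.

Put $D_t^+:=\max_{[0,t]}\beta-\beta_t$ and $D_t^-:=\beta_t-\min_{[0,t]}\beta$. The running maximum changes only when $D^+=0$, and the running minimum only when $D^-=0$. Since $\sinh0=0$, It\^o's formula shows that
\[
  \eee^{-\lambda^2t/2}\bigl(\cosh(\lambda D_t^+)+\cosh(\lambda D_t^-)\bigr)
\]
is a local martingale. It is bounded up to the a.s.\ finite time $\sigma$, at which one of $D^\pm$ equals $0$ and the other equals $\pi$. By optional stopping, $\E\,\eee^{-\lambda^2\sigma/2}=2/(1+\cosh\pi\lambda)=\cosh^{-2}(\pi\lambda/2)$.
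\end{proof}

\begin{proof}[Second proof of Theorem~\ref{theo:motion}]
The case $z=0$ is trivial, so by rotation invariance we may take $z=(r,0)$ with $r>0$. Let $\theta_t$ be the continuous argument of $z-W_t$ with $\theta_0=0$. By Lemma~\ref{lem:skew}, $\theta_t=\beta_{H_t}$, where the clock $H$ is independent of the Brownian motion $\beta$.

We have $z\notin\mathcal K$ exactly when the path $W[0,1]$ lies in an open half-plane bounded by a line through $z$, that is, when the interval $\theta[0,1]=\beta[0,H_1]$ is shorter than $\pi$. Hence $\{z\in\mathcal K\}=\{\sigma\leq H_1\}$.

On the other hand, $\theta$ first reaches $\pm\pi/2$ when $X$ first reaches $r$, and $\theta_t\in\pi\mathbb Z$ if and only if $Y_t=0$. Hence $\{\sigma'\leq H_1\}=\{\max_{[0,g]}X\geq r\}$, where $g$ is the last zero of $Y$ in $[0,1]$.

Since $H_1$ is independent of $\beta$, Lemma~\ref{lem:range} gives
\[
  \P(z\in\mathcal K)=\P\Bigl(\max_{0\leq t\leq g}X_t\geq r\Bigr).
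\]
The time $g$ is independent of $X$ and has the arcsine law, by L\'evy's theorem. The reflection principle gives $\P(\max_{[0,t]}X\geq r)=2\overline\Phi(r/\sqrt t)$, and the theorem follows by conditioning on $g$.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:aux}

Here are the precise statements of the two classical results quoted above. The second is needed only in Section~\ref{sec:winding}.

\begin{lemma}[The maximum and its location]\label{lem:max}
A standard one-dimensional Brownian motion or Brownian bridge on $[0,1]$ a.s.\ attains its maximum $M$ at a unique time $\tau$.
\begin{enumerate}
\item For Brownian motion, $\tau$ has the arcsine density $1/(\pi\sqrt{t(1-t)})$, and given $\tau=t$ the maximum has the law of $\sqrt t\,R_2$.
\item For the bridge, $\tau$ is uniform on $(0,1)$, and given $\tau=t$ the maximum has the law of $\sqrt{t(1-t)}\,R_3$.
\end{enumerate}
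\end{lemma}

Both laws come from the joint density of $(\tau,M,Y_1)$ for a Brownian motion $Y$, which is
\[
  \frac{m(m-b)}{\pi\,t^{3/2}(1-t)^{3/2}}
  \exp\left\{-\frac{m^2}{2t}-\frac{(m-b)^2}{2(1-t)}\right\},
  \qquad 0<t<1,\quad m>\max(b,0);
\]
see~\cite{Shepp} or~\cite[Section~2.8]{KS}. Integrating out $b$ gives $\frac1{\pi\sqrt{t(1-t)}}\cdot\frac mt\,\eee^{-m^2/(2t)}$, which is~(1). Conditioning on $Y_1=0$ gives $\sqrt{2/\pi}\,m^2v^{-3/2}\eee^{-m^2/(2v)}$ with $v=t(1-t)$, which is~(2).

\begin{lemma}[Skew-product representation; {\cite[Chapter~V, Section~2]{RY}}]\label{lem:skew}
Let $B$ be a planar Brownian motion started at $(r,0)$, where $r>0$. Almost surely, $B$ never visits $0$. Its continuous argument started at $0$ equals $\beta_{H_t}$, where $H_t=\int_0^t\|B_u\|^{-2}\,\dint u$ and $\beta$ is a standard one-dimensional Brownian motion independent of $(\|B_t\|)_{t\geq0}$.
\end{lemma}

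\end{document}
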